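\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fii}{\mathfrak{i}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ad}{\operatorname{ad}}
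\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Non-positively curved homogeneous Finsler manifolds]{Azencott-Wilson theory for non-positively curved homogeneous Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the coset spaces which admit invariant Finsler metrics of non-positive flag curvature, by proving three theorems. First, a simply connected homogeneous Finsler manifold of non-positive flag curvature is isometric to a solvable Lie group with a left invariant metric. Second, a solvable Lie group admits such a metric if and only if its Lie algebra satisfies the conditions of Azencott and Wilson. Third, every connected homogeneous Finsler manifold of non-positive (negative) flag curvature carries a Riemannian metric of non-positive (negative) sectional curvature which is invariant under all its isometries.
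\end{abstract}

\maketitle

\section{Introduction}

The study of homogeneous Riemannian manifolds with non-positive sectional curvature is reduced to Lie algebra by the following classical results.
\begin{enumerate}
\item By the work of J.A. Wolf \cite{Wo} and E. Heintze \cite{He}, such a manifold is the product of a flat torus and a simply connected solvable Lie group with a left invariant metric.
\item Heintze \cite{He} showed that a solvable Lie algebra $\fs$ allows strictly negative curvature if and only if $[\fs,\fs]$ has codimension one and some $\ad v$ has only eigenvalues with positive real parts on $[\fs,\fs]$.
\item R. Azencott and E.N. Wilson \cite{AW1,AW2} characterized the solvable Lie algebras which allow non-positive curvature, and named them NC algebras. See also D.V. Alekseevskii \cite{Al}.
\end{enumerate}

We call a Finsler manifold {\it non-positively curved} or {\it negatively curved} according to the sign of its flag curvature. The negatively curved homogeneous case is understood. S. Deng and Z. Hou proved simple connectedness \cite{DH2}, and Deng found a transitive solvable group of isometries \cite{De}. M. Xu and Deng proved Heintze's criterion when $[\fs,\fs]$ is Abelian \cite{XD}, and Xu proved it in general, together with the reduction to solvable Lie groups \cite{Xu}.

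For non-positive curvature, the results known to us need extra hypotheses: negative Ricci scalar \cite{DH2}, the geodesic orbit property in addition \cite{XD}, or a special type of metric and of S-curvature \cite{NT}. Methods of metric geometry do not apply directly. Indeed, S. Ivanov and A. Lytchak \cite{IL} proved that a Finsler metric is non-positively curved in the sense of Busemann only when it is affinely equivalent to a non-positively curved Riemannian metric. This leaves the following question.

\begin{question}\label{question}
Which coset spaces admit invariant non-positively curved Finsler metrics? Are there more of them than in Riemannian geometry?
\end{question}

We answer it with no additional hypothesis. Finsler metrics in this paper are smooth and strongly convex, and they need not be reversible.

\begin{theorem}\label{main-1}
A connected, simply connected, non-positively curved homogeneous Finsler manifold is isometric to a solvable Lie group with a left invariant Finsler metric.
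\end{theorem}

Let $\fs$ be a real solvable Lie algebra, $\fn=[\fs,\fs]$, and $\fa$ a Cartan subalgebra of $\fs$. The choice of $\fa$ is irrelevant, since all choices are conjugate. Grouping the generalized root spaces of $\fa$ by the real parts of the roots, we get
$$\fn=\fn_0\oplus\fn_1\oplus\cdots\oplus\fn_m.$$
Here $\fn_0$ collects the roots with zero real part. For $j\geq1$, $\fn_j$ collects those whose real parts are positive multiples of $\alpha_j\in\fa^*\backslash\{0\}$, and the rays $\mathbb{R}_{>0}\alpha_j$ are distinct. For $j\geq1$ put
$$\fn_j^0=\{x\in\fn_j\mid [x,\fn_i]=0\mbox{ for all }i\neq0,j\}.$$
We call $\fs$ an {\it NC algebra} if
\begin{enumerate}
\item[(N1)] $\fs=\fa\oplus\fn$ (so $\fa$ is Abelian), $\fn_0$ is central in $\fn$, and $\fa$ acts semisimply on $\fn_0$;
\item[(N2)] some $v_0\in\fa$ satisfies $\alpha_j(v_0)>0$ for all $j\geq1$;
\item[(N3)] $\ad v$ is semisimple on $\fn_j$ whenever $v\in\ker\alpha_j$;
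\item[(N4)] each $\fn_j^0$ has an $\fa$-invariant complement in $\fn_j$ on which $\fa$ acts semisimply.
\end{enumerate}
These conditions are adapted from \cite{AW1}.

\begin{theorem}\label{main-2}
For a connected simply connected solvable Lie group $S$ with Lie algebra $\fs$, the following are equivalent:
\begin{enumerate}
\item $S$ admits a non-positively curved left invariant Finsler metric;
\item $S$ admits a non-positively curved left invariant Riemannian metric;
\item $\fs$ is an NC algebra.
\end{enumerate}
If $S$ admits a negatively curved left invariant Finsler metric, then moreover $\dim\fa=1$ and $\fn_0=0$.
\end{theorem}

\begin{theorem}\label{main-3}
Let $(M,F)$ be a connected non-positively curved homogeneous Finsler manifold. Then $M$ carries a Riemannian metric of non-positive sectional curvature which is invariant under the full isometry group $I(M,F)$. If $F$ is negatively curved, this Riemannian metric can be chosen negatively curved.
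\end{theorem}

Thus a connected coset space $G/H$ admits a $G$-invariant non-positively curved Finsler metric exactly when it admits a Riemannian one. For example, it is then diffeomorphic to $T^k\times\mathbb{R}^l$ by \cite{Wo}, and a connected Lie group with a non-positively curved left invariant Finsler metric is solvable by \cite{AW1}.

The Riemannian equivalence of (2) and (3) in Theorem \ref{main-2} is due to Azencott and Wilson. We do not rely on it, because Theorem \ref{main-3} needs an equivariant version, which we prove. The new implication is (1)$\Rightarrow$(3). When $\dim\fa=1$ and $\fn_0=0$, (N1)--(N4) reduce to Heintze's condition, so the criterion in \cite{Xu} is a special case. For results close to the last sentence of Theorem \ref{main-3} in the setting of Gromov hyperbolic groups, see \cite{CCMT}.

The proof of Theorem \ref{main-1} follows the scheme of \cite{Wo,He,Xu}, except that the isometry group may now have a center. Theorem \ref{main-2} requires a different method. The arguments in \cite{XD,Xu} exhibit a flag with non-negative curvature, which is no longer a contradiction. We obtain (N1) and (N2) by minimizing $F$ on invariant subsets of $\fs$. For (N3) and (N4), we expand solutions of the Hamilton-Jacobi equation along a flat. Their quadratic terms are convex in the momentum, which forces them to be linear and produces an inner product on $\fn$. Their cubic terms are then linear too, and comparing them on three walls eliminates the Cartan tensor. The proof of Theorem \ref{main-3} ends by rescaling one direction, an idea taken from \cite{He,AW1}.

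Section 2 contains preliminaries. Theorems \ref{main-1}, \ref{main-2} and \ref{main-3} are proved in Sections 3, 4 and 5 respectively.

\section{Preliminaries in general and homogeneous Finsler geometries}

See \cite{BCS,Sh} for the standard facts recalled here.

\subsection{Legendre map and linear submersion}\label{sub-legendre}
Let $F$ be a Minkowski norm on $\mathbf V$ with fundamental tensor $g_y$, and let $\cH=\frac12F^{*2}$, where $F^*$ is the dual norm. The Legendre map $y\mapsto p_y=g_y(y,\cdot)$ is a diffeomorphism from $\mathbf V\backslash\{0\}$ to $\mathbf V^*\backslash\{0\}$. Its inverse is $d\cH$, and the Hessian of $\cH$ at $p_y$ is $g_y^{-1}$.

For a subspace $\mathbf W$, the quotient norm on $\mathbf V/\mathbf W$ is dual to $F^*|_{\mathbf W^\perp}$. The cone $\{y\neq0\mid p_y(\mathbf W)=0\}$ projects diffeomorphically onto $(\mathbf V/\mathbf W)\backslash\{0\}$. At a point $y$ of this cone, the $g_y$-orthogonal complement of $\mathbf W$ projects isometrically onto $\mathbf V/\mathbf W$ with its fundamental tensor. For the corresponding submersions of manifolds, the geodesics of the base are the projections of the horizontal geodesics \cite{AD}.

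\subsection{Jacobi field and flag curvature}
Along a geodesic $\gamma$ we write $\ip{\cdot}{\cdot}=g_{\gamma'}$. The covariant derivative $\nabla_t$ is compatible with it, and Jacobi fields satisfy $\nabla_t^2J+RJ=0$, where $R=R_{\gamma'}$ is self-adjoint. Hence
\begin{equation}\label{convex}
(|J|^2)''=2|\nabla_tJ|^2-2\ip{RJ}{J}.
\end{equation}
So $F$ is non-positively curved if and only if $|J|^2$ is convex for every Jacobi field. In this case, {\it a Jacobi field which is bounded on $\mathbb R$ is parallel and satisfies $RJ=0$}. The reverse metric $y\mapsto F(-y)$ is non-positively curved as well.

For Jacobi fields, $\omega(J,J')=\ip{\nabla_tJ}{J'}-\ip{J}{\nabla_tJ'}$ is constant. It is the canonical symplectic form of $T^*M$. A Killing field $X$ is a Jacobi field, and its momentum $\mu_\gamma(X)=\ip{\gamma'}{X}$ is constant. If $J$ comes from a variation $\gamma_s$ through geodesics and $X'$ is another Killing field, then
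\begin{equation}\label{momentum}
\omega(J,X)=\partial_s\mu_{\gamma_s}(X),\qquad \omega(X,X')=\pm\mu_\gamma([X,X']).
\end{equation}

\subsection{Hamilton-Jacobi equation and a curvature inequality}
Let $f_s$ be a smooth family of local functions such that $\cH(df_s)=c(s)>0$ is constant for each $s$. The gradient $Y_s$ of $f_s$, defined by $p_{Y_s}=df_s$, has geodesic integral curves. A dot denotes $\partial_s$ at $s=0$. Put $Y=Y_0$, and use the Riemannian metric $\hat g=g_Y$ for lengths.

\begin{lemma}\label{lemma-HJ}
If $F$ is non-positively curved, then
\begin{gather}
\cL_Y^2\hat g\geq0,\qquad Y^2\ddot f=(\cL_Y\hat g)(\dot Y,\dot Y),\qquad
\hat g([Y,\dot Y],\cdot)=-(\cL_Y\hat g)(\dot Y,\cdot),\label{HJ-1}\\
Y^3\ddot f+\tfrac32|[Y,\dot Y]|^2\geq0.\label{HJ-2}
\end{gather}
\end{lemma}

\begin{proof}
Fields $x$ transported by the flow of $Y$ are Jacobi fields, so (\ref{convex}) gives $\cL_Y^2\hat g\geq0$. The graph of $df_0$ is Lagrangian, so $\omega$ vanishes on these fields. Thus $\nabla_tx=Ux$ for a self-adjoint operator $U$, with $\cL_Y\hat g=2\ip{U\cdot}{\cdot}$ and $\nabla_tU+U^2+R=0$.

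Differentiating in $s$ gives $\ip{\dot Y}{\cdot}=d\dot f$, $Y\dot f=\dot c$ and $Y\ddot f+|\dot Y|^2=\ddot c$. By the first two equalities, $\ip{\dot Y}{x}$ is constant along the flow for each transported $x$. Therefore $\nabla_t\dot Y=-U\dot Y$ and $[Y,\dot Y]=\nabla_t\dot Y-U\dot Y=-2U\dot Y$. The third equality now gives
$$Y^2\ddot f=2\ip{U\dot Y}{\dot Y},\qquad Y^3\ddot f=-2\ip{R\dot Y}{\dot Y}-6|U\dot Y|^2,$$
and the lemma follows.
\end{proof}

\subsection{Homogeneous Finsler manifold and geodesic vector}
The isometry group of a connected Finsler manifold is a Lie group with compact isotropy subgroups \cite{DH1}. A homogeneous Finsler manifold is complete. If it is simply connected and non-positively curved, the Cartan-Hadamard theorem shows that it is contractible and that all its geodesics are minimizing.

Let $F$ be left invariant on a Lie group $S$. A vector $y\in\fs\backslash\{0\}$ is a {\it geodesic vector}, i.e., $\exp(ty)$ is a geodesic, if and only if $p_y([y,\fs])=0$ \cite{La}. In particular, {\it a minimum point of $F$ on a closed $\Ad(S)$-invariant set not containing $0$ is a geodesic vector}. Along $\exp(ty)$, left translation identifies $\ip{\cdot}{\cdot}$ with $g_y$, and the Killing field defined by $X\in\fs$ with $e^{-t\ad y}X$.

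\begin{lemma}\label{lemma-neutral}
Let $F$ be non-positively curved, $y$ a geodesic vector, and $\fii$ an ideal with $p_y([\fii,\fii])=0$. Let $\fii^0(y)\subset\fii$ be the sum of the generalized eigenspaces of $\ad y$ whose eigenvalues have zero real part. Then $\ad y$ is semisimple on $\fii^0(y)$, the Killing fields in $\fii^0(y)$ are parallel along $\exp(ty)$, and $\fii^0(y)$ is $g_y$-orthogonal to the other generalized eigenspaces in $\fii$.
\end{lemma}

\begin{proof}
Let $\mathbf P\subset\fii^0(y)$ be the real subspace spanned, after complexification, by the genuine eigenvectors. Its Killing fields are bounded along $\exp(ty)$, hence parallel. For $J\in\mathbf P$ and $X\in\fii$, (\ref{momentum}) gives $\ip JX'=-\omega(J,X)=0$. So the $g_y$-orthogonal complement of $\mathbf P$ in $\fii$ is invariant under $\ad y$. It has no eigenvalue with zero real part, since it does not meet $\mathbf P$.
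\end{proof}

\section{Proof of Theorem \ref{main-1}}\label{sec-3}

Let $(M,F)$ be as in Theorem \ref{main-1}, $G=I(M,F)$, and $H$ the isotropy subgroup at $o\in M$. Then $H$ is compact and $G$ has finitely many components. Let $H'\supset H$ be a maximal compact subgroup. Both $G/H$ and $G/H'$ are contractible (see \cite[Section 14.1]{HN}), so the closed manifold $H'/H$ is a point. Thus $H$ is maximal compact.

Let $\fr$ be the radical of $\fg$. Since $H$ is compact, it preserves some Levi subalgebra $\fl$ \cite{Mo}. By Cartan's fixed point theorem it also preserves some Cartan decomposition $\fl=\fk+\fp_L$. Let $L$ and $K$ be the connected subgroups generated by $\fl$ and $\fk$.

\begin{lemma}\label{lemma-K}
The subgroup $K$ is compact and contained in $H$.
\end{lemma}

\begin{proof}
Let $z\neq e$ be central in the identity component $G_0$. We show that $z\notin L$. The displacement $d(x,zx)$ is a constant $\ell>0$. Let $\gamma$ be the unit speed geodesic from $o$ to $zo$. For $0<t<\ell$, the path from $\gamma(t)$ through $zo$ to $z\gamma(t)$, along $\gamma$ and $z\gamma$, has length $\ell$ and so is a geodesic. Hence $z\gamma(t)=\gamma(t+\ell)$ for all $t$.

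The Killing fields in $\fg$ are $z$-invariant. So they have periodic length along $\gamma$, and are parallel. By (\ref{momentum}), $\mu=\mu_\gamma$ vanishes on $[\fg,\fg]$. It also vanishes on $\fh$, and hence on every isotropy subalgebra. Thus $\eta(X)=\mu(X)$, $X\in\fg$, defines a closed one-form on $M$, say $\eta=d\varphi$. Along $\gamma$ we have $\eta=\ip{\gamma'}{\cdot}$, so $\varphi(zo)-\varphi(o)=\ell$. But $\varphi$ is constant on $L\cdot o$, because $\mu(\fl)=0$. So $z\notin L$.

Consequently $L$ is isomorphic to the linear semisimple group $\Ad_G(L)$. It has a finite center, so $K$ is compact \cite[Chapter VI]{Hel}. Since $H$ normalizes $K$, the group $HK$ is compact, and $K\subset H$ by maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
The projection of $\fh$ to $\fl$ normalizes $\fk$, so it equals $\fk$. Hence $\fh=\fk\oplus\ft$ with $\ft=\fh\cap\fr$. If $X\in\ft$ lies in the nilradical of $\fg$, then $\ad X$ is both nilpotent and semisimple. So $X$ is central, and $X=0$ because the action is effective. We can therefore choose an $H$-invariant complement $\fr'$ of $\ft$ in $\fr$ which contains the nilradical. It is an ideal, since it contains $[\fg,\fr]$.

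Take an Iwasawa decomposition $\fl=\fk+\fa_L+\fn_L$ with $\fa_L\subset\fp_L$. Then
\begin{equation}\label{decomposition}
\fg=\fh\oplus\fs,\qquad \fh=\fk\oplus\ft,\qquad \fs=\fa_L+\fn_L+\fr',
\end{equation}
and $\fs$ is a solvable subalgebra. Let $S$ be the connected subgroup it generates. For any $G$-invariant Riemannian metric, the orbit map $S\to M$ is a local isometry from a complete manifold. So it is a covering map, hence a diffeomorphism. It pulls $F$ back to a left invariant metric.
\end{proof}

\section{Proof of Theorem \ref{main-2}}

The implication (2)$\Rightarrow$(1) is trivial, and (3)$\Rightarrow$(2) is the case $H=\{e\}$ of Proposition \ref{prop-existence} below. In this section $F$ is a non-positively curved left invariant Finsler metric on $S$, and we prove that $\fs$ is an NC algebra.

\subsection{Proof of (N1) and (N2)}
Let $\cC=\{y\neq0\mid p_y(\fn)=0\}$. This cone projects diffeomorphically onto $(\fs/\fn)\backslash\{0\}$. Each $y\in\cC$ is a geodesic vector, and Lemma \ref{lemma-neutral} applies to it with $\fii=\fs$.

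The Abelian algebra $\fs/\fn$ acts on $\mathbf V=\fn/[\fn,\fn]$ and on the center $\fz$ of $\fn$. Let $\mathbf V_0$ and $\fz_0$ be the parts of these modules on which the roots have zero real part. By Lemma \ref{lemma-neutral}, the actions on $\mathbf V_0$ and $\fz_0$ are semisimple. So $S$ acts on them through relatively compact groups.

\begin{lemma}\label{lemma-min}
Let $\Omega\subset\mathbf V$ be nonempty, closed and $S$-invariant, with $0\notin\Omega$. Then some geodesic vector $y\in\fz$ projects into $\Omega$.
\end{lemma}

\begin{proof}
Minimize $F$ on the preimage of $\Omega$ in $\fn$. A minimum point $y$ is a geodesic vector with $p_y([\fn,\fn])=0$. As $\ad y$ is nilpotent, Lemma \ref{lemma-neutral} with $\fii=\fn$ gives $[y,\fn]=0$.
\end{proof}

\begin{lemma}\label{lemma-z0}
The projection $\fz_0\to\mathbf V_0$ is an isomorphism, and $\fn$ contains no nonzero central element of $\fs$.
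\end{lemma}

\begin{proof}
Suppose $\fz_0\cap[\fn,\fn]\neq0$. Minimizing $F$ on the closure of a nonzero orbit in this space, we get a geodesic vector $y\in\fz_0\cap[\fn,\fn]$. All Killing fields in $\fn$ have constant length along $\exp(ty)$, so they are parallel. Then $p_y([\fn,\fn])=0$ by (\ref{momentum}), contrary to $p_y(y)>0$. In the same way, a nonzero $y\in\fn$ which is central in $\fs$ would satisfy $p_y(\fn)=0$, which is impossible.

For surjectivity, apply Lemma \ref{lemma-min} to the closure $\Omega$ of the orbit of a nonzero $X\in\mathbf V_0$. The $\fz_0$-component of $y$ also projects into $\Omega$. Since $\Omega$ is a single orbit of a compact group preserving the image of $\fz_0$, this image contains $X$.
\end{proof}

\begin{lemma}\label{lemma-N12}
Conditions {\rm(N1)} and {\rm(N2)} hold.
\end{lemma}

\begin{proof}
We claim that some $v_0\in\fs/\fn$ is positive on all nonzero real parts of roots of $\mathbf V$. Otherwise there is a relation $\sum c_i\lambda_i=0$ with $c_i>0$ among distinct nonzero real parts $\lambda_i$. Choose irreducible submodules $\mathbf V_i$ with real parts $\lambda_i$. Give them norms for which $\exp v$ acts as $e^{\lambda_i(v)}$ times an isometry. Then the set
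$$\Omega=\Big\{\sum X_i\ \Big|\ X_i\in\mathbf V_i,\ \prod|X_i|^{c_i}=1\Big\}$$
satisfies the hypotheses of Lemma \ref{lemma-min}. The resulting $y\in\fz$ has no $\fz_0$-component, by Lemma \ref{lemma-z0}. So $y$ is a sum of commuting vectors $y_\lambda$, where $y_\lambda$ belongs to the part of $\fz$ with real part $\lambda\neq0$. Choose $v\in\fs$ with $\lambda(v)>0$ and write
$$\exp(ty_\lambda)=\exp(rv)\exp(te^{-r\ad v}y_\lambda)\exp(-rv).$$
For $r$ a large multiple of $\log t$, the middle factor is bounded as $t\to+\infty$. Hence $d(e,\exp(ty))=O(\log t)$. This is absurd, because the geodesic $\exp(ty)$ is minimizing. The claim is proved.

Since $\fs=\fa+\fn$, we may take $v_0\in\fa$. Let $\fn_+\subset\fn$ be the sum of the root spaces whose real parts are positive at $v_0$. The subalgebra $\fz_0+\fn_+$ projects onto $\mathbf V$, so it is the whole nilpotent algebra $\fn$. This gives $\fn_0=\fz_0$ and (N2). Finally, $\fa\cap\fn$ is the generalized zero root space in $\fn_0$, where $\fa$ acts semisimply. So it is central in $\fs$, and it vanishes by Lemma \ref{lemma-z0}.
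\end{proof}

For $y\in\cC$, the space $\fs^0(y)$ has dimension at least $\dim\fa+\dim\fn_0$, and it is annihilated by $R_y$. If $F$ is negatively curved, then $\ker R_y=\mathbb Ry$. This proves the last statement of Theorem \ref{main-2}.

\subsection{Expansions along a flat}
The remaining conditions (N3) and (N4) only concern $\fs/\fn_0$.

\begin{lemma}
The quotient metric on $S/\exp\fn_0$ is non-positively curved.
\end{lemma}

\begin{proof}
A Jacobi field $\bar J$ of the quotient lifts to a Jacobi field $J$ coming from a variation through horizontal geodesics. By (\ref{momentum}), $\omega(J,X)=0$ for $X\in\fn_0$. The Killing fields in $\fn_0$ span the vertical space. They are bounded on $S$, hence parallel along each geodesic. So the vertical component of $J$ has constant length. By Section \ref{sub-legendre}, $|\bar J|^2$ differs from $|J|^2$ by a constant, and it is convex.
\end{proof}

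From now on we assume $\fn_0=0$. We also assume $\dim\fa\geq2$ and $m\geq1$, since otherwise (N3) and (N4) are trivial. By (N2), the $\alpha_j$ are pairwise linearly independent. We call an element of $\fs$ {\it regular} if no $\alpha_j$ vanishes on its class in $\fs/\fn\cong\fa$.

\begin{lemma}
The Cartan subalgebra can be chosen so that $\cC=\fa\backslash\{0\}$.
\end{lemma}

\begin{proof}
The tangent space $T_y\cC$ is the $g_y$-orthogonal complement of $\fn$. If $y\in\cC$ is regular, it equals $\fs^0(y)$ by Lemma \ref{lemma-neutral}. This is a subalgebra complementary to $\fn$. So it is Abelian, it equals $\ker\ad y$, and it is a Cartan subalgebra.

Let $y(s)$ be a curve of regular points in $\cC$, and let $x(s)\in T_{y(s)}\cC$. Differentiating $[y,x]=0$ gives $[y,\dot x]=-[\dot y,x]=0$, so $\dot x\in T_y\cC$. Thus the map $y\mapsto T_y\cC$ has zero differential on a dense subset of the connected manifold $\cC$, and it is constant. Its value is the required $\fa$, because $y\in T_y\cC$.
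\end{proof}

Write $\fs^*=\fa^*\oplus\fn^*$. For $p\in\fa^*\backslash\{0\}$ and small $\pi\in\fn^*$, the lemma gives
\begin{equation}\label{Taylor}
\cH(p,\pi)=\cH_0(p)+\tfrac12\Gamma_p(\pi,\pi)+\cH_3(p;\pi)+O(|\pi|^4),
\end{equation}
where $\Gamma_p$ is positive definite and $\cH_3$ is cubic in $\pi$. The map $p\mapsto v=v(p)=d\cH_0(p)$ is a diffeomorphism onto $\fa\backslash\{0\}$. We call $p$ regular if $v(p)$ is regular. Put $A_v=\ad v|_\fn$, and let $A_v^T$ be its dual map. Bilinear forms are also viewed as maps $\fn\to\fn^*$ or $\fn^*\to\fn$.

Use the coordinates $(a,w)\mapsto\exp a\exp w$, with $a\in\fa$ and $w\in\fn$. Left translation carries the tangent vector $(\delta a,\delta w)$ to
$$\delta a+(1-\tfrac12\ad w+\cdots)(\delta w+A_{\delta a}w).$$
Consider $f=p(a)+\phi(w)$, where $\phi=\frac12N(w,w)+\sigma(w)$ and $\sigma$ is cubic. The left translate of $df$ is $\big(p-d\phi(A_{(\cdot)}w),\,d\phi\circ(1+\frac12\ad w+\cdots)\big)$. With $\Lambda=\Gamma_pN-A_v$, (\ref{Taylor}) gives
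\begin{align}
\cH(df)={}&\cH_0(p)+\Big(\tfrac12\Gamma_p(Nw,Nw)-N(w,A_vw)\Big)\label{expansion}\\
&+\Big(d\sigma(\Lambda w)+\tfrac12N(w,[w,\Gamma_pNw])+\cH_3(p;Nw)\Big)+O(|w|^4).\nonumber
\end{align}
The gradient of $f$, or of any function $f+O(|w|^3)$, has the form
\begin{equation}\label{gradient}
Y=\big(v+O(|w|^2)\big)\partial_a+\big(\Lambda w+O(|w|^2)\big)\partial_w.
\end{equation}
Below, $p$ varies along a line $p_s=p+s\xi$, and we put $b=\dot v$.

\begin{lemma}\label{lemma-exact}
Let $k\in\{2,3\}$. Suppose that a smooth family $f_s^0=p_s(a)+\phi_s(w)$ of the above form satisfies $\cH(df^0_s)=\cH_0(p_s)+O(|w|^{k+1})$. Then near $(a,w,s)=0$ there is a smooth family $f_s=f^0_s+O(|w|^{k+1})$ with $\cH(df_s)=\cH_0(p_s)$.
\end{lemma}

\begin{proof}
Choose $\lambda\in\fa^*$ with $\lambda(v)\neq0$. Solve the equation by characteristics, with $f_s=f_s^0$ on the hypersurface $\lambda(a)=0$ and $df_s$ close to $df_s^0$. The characteristics starting on $\{w=0\}$ stay there and have momentum $(p_s,0)$. So $df_s=df_s^0$ on $\{w=0\}$.

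Now $\cH(df_s)-\cH(df_s^0)=Z_s(f_s-f_s^0)$, where $Z_s$ is the mean of the gradients of the functions $f^0_s+t(f_s-f^0_s)$, $0\leq t\leq1$. This vector field is transverse to the hypersurface and tangent to $\{w=0\}$. Integrating $Z_s(f_s-f^0_s)=O(|w|^{k+1})$ along its flow proves the lemma.
\end{proof}

\subsection{The quadratic terms and the proof of (N3)}
For $p\neq0$ and $v=v(p)$, define
$$E_p(\pi)=\int_{-\infty}^0\Gamma_p(e^{tA_v^T}\pi,e^{tA_v^T}\pi)\,dt,\qquad
N_p^+(w,w)=\sup_{\pi\in\fn^*}\big(2\pi(w)-E_p(\pi)\big).$$
Let $\fn^+$ be the sum of the $\fn_j$ with $\alpha_j(v)>0$, and $\fn^-$ the sum of the others. The integral is finite exactly on $(\fn^+)^*=(\fn^-)^\perp$. There it is a positive definite form satisfying
\begin{equation}\label{Lyapunov}
A_vE_p+E_pA_v^T=\Gamma_p|_{(\fn^+)^*}.
\end{equation}
The form $N_p^+$ has kernel $\fn^-$, and it equals $E_p^{-1}$ on $\fn^+$. It is positively homogeneous of degree one in $p$. By (\ref{Lyapunov}), the quadratic term in (\ref{expansion}) vanishes for $N=N_p^+$.

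If $p$ is regular, $N_p^+$ is smooth near $p$, and all eigenvalues of $\Lambda=\Gamma_pN_p^+-A_v$ have positive real parts. Indeed, $\Lambda=-A_v$ on $\fn^-$, and $\Lambda$ induces $E_pA_v^TE_p^{-1}$ on $\fn/\fn^-\cong\fn^+$.

\begin{lemma}\label{lemma-local}
If $p$ is regular, then $\ddot N^+\geq0$. If $\ddot N^+=0$, then $[\Lambda,\dot\Lambda]=0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma-exact} with $k=2$ and $N=N^+_{p_s}$. Pull the objects in Lemma \ref{lemma-HJ} back by the dilation $(a,w)\mapsto(a,\epsilon w)$. By (\ref{gradient}), $Y$ and $\dot Y$ converge smoothly, as $\epsilon\to0$, to
$$Z=v\,\partial_a+\Lambda w\,\partial_w,\qquad\dot Z=b\,\partial_a+\dot\Lambda w\,\partial_w.$$
The $\partial_a$-component of $Y$ becomes $v+\epsilon^2q(w)+O(\epsilon^3)$. The quadratic map $q$ does not depend on $a$, because (\ref{Taylor}) has no term linear in $\pi$.

The derivatives of $F^2$ in directions from $\fn$ vanish identically on $\fa\backslash\{0\}$. Hence $\hat g$ becomes $g_v(da,da)+\epsilon^2g_2+O(\epsilon^3)$. The tensor $g_2$ is determined by $q$ and $\Lambda$, so it does not depend on $a$. It equals $g_v$ on the $\partial_w$-directions. Thus $\cL_Y\hat g$ becomes $\epsilon^2T+O(\epsilon^3)$, where
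$$T=\cL_Zg_2+2g_v(dq,da).$$
This tensor does not depend on $a$ either. Its value on a tangent vector $(\delta a,\delta w)$ at $w$ is homogeneous quadratic in $(w,\delta w)$.

The first formula in (\ref{HJ-1}) gives $\cL_ZT\geq0$. So the value of $T$ on $(\delta a,e^{t\Lambda}\delta w)$ at $e^{t\Lambda}w$ is nondecreasing in $t$. It tends to $0$ as $t\to-\infty$. Therefore $T\geq0$.

The second formula gives $Z^2(\frac12\ddot N^+(w,w))=T(\dot Z,\dot Z)\geq0$. So $\ddot N^+(e^{t\Lambda}w,e^{t\Lambda}w)$ is convex in $t$ and tends to $0$ as $t\to-\infty$. It is therefore nonnegative.

If $\ddot N^+=0$, then $T(\dot Z,\dot Z)=0$, and $T(\dot Z,\cdot)=0$ because $T\geq0$. Evaluate the third formula on a $\partial_w$-direction $x$. Its $\epsilon^2$-term is $g_v([\dot\Lambda,\Lambda]w,x)=0$.
\end{proof}

\begin{lemma}\label{lemma-global}
For each $w\in\fn$, the function $\psi_w(p)=N_p^+(w,w)$, with $\psi_w(0)=0$, is convex on $\fa^*$.
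\end{lemma}

\begin{proof}
First, $\psi_w$ is upper semicontinuous at each $p\neq0$. Let $p_k\to p$, and let $\pi_k$ attain the supremum for $p_k$. The $\pi_k$ are bounded, since $E_{p_k}(\pi)\geq c|\pi|^2$ with a uniform $c>0$. Along any subsequence with $\pi_k\to\pi$, Fatou's lemma gives $\limsup\psi_w(p_k)\leq2\pi(w)-E_p(\pi)\leq\psi_w(p)$.

Next, fix $p\neq0$ and the corresponding space $\fn^+$. For $p'$ near $p$, let $\tilde\psi(p')$ be the supremum defining $\psi_w(p')$, restricted to this fixed $(\fn^+)^*$. Then $\tilde\psi$ is smooth, $\tilde\psi\leq\psi_w$, and equality holds at $p$. For small $\epsilon>0$, the vector $v(p)-\epsilon v_0$ is regular and has the same $\fn^+$, by (N2). Near the corresponding momenta $\tilde\psi=\psi_w$. By Lemma \ref{lemma-local} and continuity, $\tilde\psi$ has nonnegative Hessian at $p$.

So on a segment avoiding $0$, the sum of $\psi_w$ and a strictly convex quadratic function has no interior maximum. By upper semicontinuity, $\psi_w$ is convex on such segments. Homogeneity and $\dim\fa\geq2$ give convexity on all segments.
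\end{proof}

\begin{lemma}\label{lemma-product}
There exist $z_1,\dots,z_m\in\fa$ and an inner product $\ip{\cdot}{\cdot}$ on $\fn$, with the $\fn_j$ mutually orthogonal, such that for all $p\neq0$ and $v=v(p)$:
\begin{enumerate}
\item $p(z_j)$ has the same sign as $\alpha_j(v)$;
\item the form $N_p=\bigoplus_jp(z_j)\ip{\cdot}{\cdot}|_{\fn_j}$ satisfies $\Gamma_pN_p=A_v+A_v^\dagger$, where $\dagger$ denotes the adjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1}: the walls are hyperplanes. For $w\in\fn_j\backslash\{0\}$, the zero set of the convex function $\psi_w\geq0$ is $\{p\mid\alpha_j(v(p))\leq0\}$, where $v(0)=0$. So this cone is convex. Passing to the reverse metric replaces $v(p)$ by $-v(-p)$ and $\Gamma_p$ by $\Gamma_{-p}$. Hence $\{p\mid\alpha_j(v(p))\geq0\}$ is convex too. These two closed cones cover $\fa^*$, and their interiors are nonempty and disjoint. So they are opposite half-spaces, which gives (1). The $z_j$ are pairwise linearly independent, as the $\alpha_j$ are.

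{\bf Step 2}: the form $N_p^+$. A convex positively homogeneous function which vanishes on a hyperplane is invariant under translations along it. Hence $N_p^+|_{\fn_j}=\max(p(z_j),0)N_j$ for an inner product $N_j$ on $\fn_j$.

Let $w\in\fn_i$ and $w'\in\fn_j$ with $i\neq j$. On the sector $\{p(z_i)\geq0,\ p(z_j)\geq0\}$, the function $\psi_{w+w'}+\psi_{w-w'}=2\psi_w+2\psi_{w'}$ is linear. So both convex functions $\psi_{w\pm w'}$ are linear there, and so is $N_p^+(w,w')$. The latter vanishes outside the interior of the sector, in particular on its two faces. So it vanishes everywhere, and
$$N_p^+=\bigoplus_j\max(p(z_j),0)N_j.$$

{\bf Step 3}: the diagonal blocks. Let $\Gamma_{ij}:\fn_j^*\to\fn_i$ be the blocks of $\Gamma_p$, and $M_j=N_j^{-1}$. By (\ref{Lyapunov}) and Step 2, $\Gamma_{ij}=0$ when $i\neq j$ and $p(z_i),p(z_j)>0$. Also
\begin{equation}\label{diagonal}
p(z_j)\Gamma_{jj}=A_vM_j+M_jA_v^T
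\end{equation}
when $p(z_j)>0$. The reverse metric gives the same conclusions for negative signs, with some $M_j'$ in place of $M_j$.

By continuity, the right side of (\ref{diagonal}) vanishes for $v\in\ker\alpha_j$. So it equals $\alpha_j(v)(B_jM_j+M_jB_j^T)$, where $B_j=A_{v_j}|_{\fn_j}$ for a fixed $v_j$ with $\alpha_j(v_j)=1$. The same holds for $M_j'$. The ratio $\alpha_j(v(p))/p(z_j)$ extends across the wall as a smooth nowhere vanishing function. So continuity of $\Gamma_{jj}$ gives $B_j(M_j-M_j')+(M_j-M_j')B_j^T=0$. The eigenvalues of $B_j$ have positive real parts, so $M_j=M_j'$. Thus (\ref{diagonal}) holds for all $p\neq0$. We put $\ip{\cdot}{\cdot}=\bigoplus N_j$.

{\bf Step 4}: the mixed blocks. Let $p$ be regular, with $p(z_i)>0>p(z_j)$. The operator $\Lambda=\Gamma_pN_p^+-A_v$ is block triangular. Its diagonal blocks are $A_v^\dagger$ on $\fn^+$ and $-A_v$ on $\fn^-$, and its block $\fn_i\to\fn_j$ is $p(z_i)\Gamma_{ji}N_i$. Since $\ddot N^+=0$, Lemma \ref{lemma-local} gives $[\Lambda,\dot\Lambda]=0$. With $\Theta_v\Gamma=A_v\Gamma+\Gamma A_v^T$, the block $\fn_i\to\fn_j$ of this equation reads
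$$\Theta_b\Gamma_{ji}-\Theta_v\dot\Gamma_{ji}=\frac{\xi(z_i)}{p(z_i)}\,\Theta_v\Gamma_{ji}.$$
For the reverse metric along the line $-p_s$, the roles of $i$ and $j$ are exchanged. After transposition we get the same equation with $z_j$ in place of $z_i$. Choosing $\xi$ so that the two ratios differ, we obtain $\Theta_v\Gamma_{ji}=0$. The operator $\Theta_v$ is invertible for $v$ outside finitely many hyperplanes, by (N2). By continuity, $\Gamma_{ji}=0$ for all $p$. Together with (\ref{diagonal}), this proves (2).
\end{proof}

Put $D_v=\frac12(A_v+A_v^\dagger)$. By Lemma \ref{lemma-product}, $D_v$ vanishes on $\fn_j$ when $\alpha_j(v)=0$. So $A_v$ is then skew on $\fn_j$, which proves (N3). It follows that on $\fn_j$
\begin{equation}\label{form}
D_v=\alpha_j(v)D_j,\qquad A_v=\alpha_j(v)B_j+(\mbox{a skew operator commuting with }B_j),
\end{equation}
where $D_j$ is the symmetric part of $B_j$.

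\subsection{The cubic terms and the proof of (N4)}
Take $N=N_p$ in (\ref{expansion}). Then $\Lambda=A_v^\dagger$ and the quadratic term vanishes. The cubic term is $\Sigma_v\sigma+\Psi_p$, where
$$(\Sigma_v\sigma)(w)=d\sigma(A_v^\dagger w),\qquad\Psi_p(w)=N_p(w,[w,D_vw])+\cH_3(p;N_pw).$$
The cubic form $\Psi_p$ is smooth and positively homogeneous of degree two in $p\neq0$.

\begin{lemma}\label{lemma-linear}
There is a linear map $p\mapsto\sigma_p$ from $\fa^*$ to the cubic forms on $\fn$ such that $\Sigma_{v(p)}\sigma_p+\Psi_p=0$ for all $p\neq0$.
\end{lemma}

\begin{proof}
The eigenvalues of $\Sigma_v$ are sums of three roots. By (N2), $\Sigma_v$ is invertible for $v$ outside finitely many hyperplanes. Call the components of the corresponding open set of momenta {\it chambers}. On a chamber put $\sigma_p=-\Sigma_v^{-1}\Psi_p$, and apply Lemma \ref{lemma-exact} with $k=3$.

Since $N_p$ is linear in $p$, we have $\ddot f=\ddot\sigma(w)+O(|w|^4)$. Since $A_v^\dagger$ and $A_b^\dagger$ commute, (\ref{gradient}) gives $[Y,\dot Y]=O(|w|^2)$. Now (\ref{HJ-2}) yields $(\Sigma_v^3\ddot\sigma)(w)\geq-C|w|^4$ for small $w$. A cubic form with this property is zero, so $\ddot\sigma=0$. Being homogeneous of degree one, $\sigma_p$ is linear in $p$ on each chamber.

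Let $\sigma$ and $\sigma'$ be the linear maps belonging to two chambers with a common boundary point $p_*\neq0$. The smooth functions $\Sigma_{v(p)}\sigma_p+\Psi_p$ and $\Sigma_{v(p)}\sigma'_p+\Psi_p$ both have zero Taylor series at $p_*$. Hence so does $\det(\Sigma_{v(p)})(\sigma_p-\sigma'_p)$. But $\det\Sigma_v$ is a nonzero polynomial in $v$, and $p\mapsto v$ is a diffeomorphism. So the Taylor series of the determinant is nonzero, and $\sigma=\sigma'$. As $\fa^*\backslash\{0\}$ is connected, all chambers give the same linear map.
\end{proof}

Let $\pr_k$ be the projection from $\fn$ onto $\fn_k$.

\begin{lemma}\label{lemma-wall}
For $i\neq j$, $x\in\fn_i$, $y\in\fn_j$ and $v\in\ker\alpha_k$, we have
$$\pr_k([D_vx,y]+[x,D_vy])=0.$$
\end{lemma}

\begin{proof}
We may assume $\pr_k[\fn_i,\fn_j]\neq0$. Then $\alpha_k$ is a combination of $\alpha_i$ and $\alpha_j$ with positive coefficients. Neither $[\fn_i,\fn_k]$ has a component in $\fn_j$, nor $[\fn_j,\fn_k]$ in $\fn_i$.

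Restrict all cubic forms to their parts which are trilinear in $(x,y,u)\in\fn_i\times\fn_j\times\fn_k$. The contribution of $\cH_3(p;N_pw)$ is a multiple of $p(z_i)p(z_j)p(z_k)$. Whenever this product vanishes, Lemma \ref{lemma-linear} therefore says that
\begin{equation}\label{walls}
\Sigma_v\sigma_p=p(z_k)\ip{[D_vx,y]-[x,D_vy]}{u}.
\end{equation}
Put $\beta(x,y,u)=\ip{[x,y]}u$. Since $A_v$ is a derivation,
\begin{equation}\label{beta}
\Sigma_v\beta=2\ip{[D_vx,y]+[x,D_vy]}{u}.
\end{equation}

Choose $p_1$ with $p_1(z_i)=0$ and $p_1(z_k)=1$. For $v=v(p_1)$ we have $\alpha_i(v)=0$ and $\alpha_k(v)>0$, so $\alpha_j(v)>0$. Thus $D_vx=0$, and $\Sigma_v$ is invertible on these trilinear forms. Comparing (\ref{walls}) with (\ref{beta}) gives $\sigma_{p_1}=-\frac12\beta$. In the same way, if $p_2(z_j)=0$ and $p_2(z_k)=1$, then $p_2(z_i)>0$ and $\sigma_{p_2}=\frac12\beta$.

By linearity, $p=p_2-p_1$ satisfies $\sigma_p=\beta$. Also $p(z_k)=0$ and $p(z_i)>0$. So (\ref{walls}) gives $\Sigma_v\beta=0$ for a vector $v\in\ker\alpha_k$ with $\alpha_i(v)>0$. By (\ref{form}) and (\ref{beta}), this is the required identity for all $v\in\ker\alpha_k$.
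\end{proof}

\begin{proof}[Proof of (N4)]
By Lemma \ref{lemma-wall} and (\ref{form}), $D_i$ preserves $\fn_i^0$. So the orthogonal complement $\fn_i^1$ of $\fn_i^0$ in $\fn_i$ is invariant under all $A_v$ and under $D_i$.

Suppose $j\neq i$ and $\pr_k[\fn_i,\fn_j]\neq0$. Choose $v\in\ker\alpha_k$ and $v'\in\ker\alpha_j$ with $\alpha_i(v)=\alpha_i(v')=1$. Both $A_{v'}$ and $D_v$ satisfy the Leibniz rule for the bilinear map $\pr_k[\cdot,\cdot]:\fn_i\times\fn_j\to\fn_k$, the latter by Lemma \ref{lemma-wall}. Hence so does their commutator.

By (\ref{form}), this commutator equals $\alpha_l(v')\alpha_l(v)[B_l,D_l]$ on each $\fn_l$. It vanishes on $\fn_j$ and $\fn_k$. So $\pr_k[[B_i,D_i]x,y]=0$ for all $x\in\fn_i$ and $y\in\fn_j$. As $j$ and $k$ are arbitrary, the image of $[B_i,D_i]$ lies in $\fn_i^0$. This operator also preserves $\fn_i^1$, so it vanishes there. Thus $B_i$ is normal on $\fn_i^1$, and by (\ref{form}) each $A_v$ is semisimple on $\fn_i^1$.
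\end{proof}

This completes the proof of (1)$\Rightarrow$(3) in Theorem \ref{main-2}.

\section{Proof of Theorem \ref{main-3}}

The following proposition is an equivariant form of the existence theorem in \cite{AW1}.

\begin{proposition}\label{prop-existence}
Let $G/H$ and $\fs$ be as in Section \ref{sec-3}, or let $G=S$ be simply connected and solvable, with $H=\{e\}$, $\fl=0$ and $\fr'=\fs$. If $\fs$ is an NC algebra, then $G/H$ has a $G$-invariant Riemannian metric of non-positive curvature. If $\dim\fa=1$ and $\fn_0=0$, this metric is negatively curved.
\end{proposition}

Let $\fl'$ be the sum of the noncompact simple ideals of $\fl$. Each of $\fa_L$ and $\fn_L$ generates $\fl'$ as an ideal.

\subsection{A reductive decomposition}
\begin{lemma}\label{lemma-reductive}
There is an $H$-invariant decomposition $\fr'=\fa'\oplus\fn_0\oplus\fu$ such that:
\begin{enumerate}
\item $[\fl',\fa'+\fn_0]=0$, $\fu$ is an ideal of $\fg$, $\fa=\fa_L\oplus\fa'$ is a Cartan subalgebra of $\fs$, and $\bigoplus_{j\geq1}\fn_j=\fn_L\oplus\fu$;
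\item there is an $H$-fixed $\zeta\in\fa'$ whose eigenvalues on $\fu$ have positive real parts.
\end{enumerate}
\end{lemma}

\begin{proof}
On an irreducible subquotient of the $\fg$-module $\fr'\otimes\mathbb C$, the ideal $\fr'$ acts by a character $\chi$. Take $v_0$ as in (N2), and let $v_0'$ be its $\fr'$-component in (\ref{decomposition}). Since $\fl$ acts with zero trace, $\operatorname{Re}\chi(v_0')$ is the mean of the real parts of the eigenvalues of $v_0$ on this subquotient. So it is positive, unless all roots of $\fs$ on the subquotient have zero real part. In the latter case $\operatorname{Re}\chi=0$ and $\fl'$ acts trivially.

The group $H$ permutes these characters, and they vanish on $[\fl,\fr']$. Average $v_0'$ over $H$, and project it along $[\fl,\fr']$ to the centralizer of $\fl$. We get an $H$-fixed $\zeta\in\fr'$ which commutes with $\fl$, with $\operatorname{Re}\chi(\zeta)>0$ whenever $\operatorname{Re}\chi\neq0$.

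Write $\fr'=\fq\oplus\fu$, according to whether the eigenvalues of $\ad\zeta$ have zero or positive real part. Both summands are invariant under $H$ and $\fl$. Moreover $\fq$ is a subalgebra containing $\zeta$, $\fu$ is an ideal, and $[\fl',\fq]=0$.

Let $\fa'$ be a Cartan subalgebra of $\fq$. It contains an element congruent to $\zeta$ modulo $[\fq,\fq]$, which is invertible on $\fu$. So $\fa_L\oplus\fa'$ is a Cartan subalgebra of $\fs$. By (N1), $\fq=\fa'\oplus\fn_0$ and $\fn_0=[\fq,\fq]$ is Abelian. The remaining root spaces make up $\fn_L\oplus\fu$.

The Abelian complements of $\fn_0$ in $\fq$ are Cartan subalgebras of $\fq$. They form an affine space, on which the compact group $H$ acts affinely. So we may choose $\fa'$ to be $H$-invariant. Finally, replace $\zeta$ by its $\fa'$-component. This does not change its action on $\fu$, since $[\fn_0,\fu]=0$.
\end{proof}

\subsection{An invariant inner product}
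For $v\in\fa'$, let $\ad v|_\fu=R_v+I_v+N_v$ be the real Jordan decomposition. Here $R_v$ and $I_v$ are semisimple, with real and imaginary eigenvalues respectively, and $N_v$ is nilpotent. These operators are derivations of $\fu$. They are linear in $v$, and they commute with each other and with $\fl'$.

Each $\fn_j$ with $j\geq1$ lies in $\fn_L$ or in $\fu$. For $\fn_j\subset\fu$, normalize $\alpha_j(\zeta)=1$, and put $N=N_\zeta$. By (N3), on $\fn_j$ we have
$$R_v=\alpha_j(v)R_\zeta,\qquad N_v=\alpha_j(v)N.$$
Let $\mathcal J=\{j\geq1\mid\alpha_j(\fa_L)=0\}$. For $j\in\mathcal J$, let $\mathbf V_j$ be the space of $\fl'$-fixed vectors in $\fn_j$. Then $\fu=[\fl',\fu]\oplus\bigoplus_{j\in\mathcal J}\mathbf V_j$. Put $\mathbf W=\bigoplus_{j\in\mathcal J}\fn_j^0$.

\begin{lemma}\label{lemma-W}
For $j\in\mathcal J$, we have $\fn_j^0\subset\mathbf V_j$ and $[\fn_j^0,\fu]\subset\mathbf V_j$. The space $\mathbf W$ is $H$-invariant, $N$ vanishes on $[\fl',\fu]$, and $\fu=\mathbf W+\ker N$.
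\end{lemma}

\begin{proof}
A vector $x\in\fn_j^0$ is annihilated by $\fa_L+\fn_L$, and therefore by $\fl'$. So $\ad x|_\fu$ commutes with $\fl'$. It kills all vectors of nonzero $\fa_L$-weight, and these generate the $\fl'$-module $[\fl',\fu]$. Hence $[x,\fu]=[x,\mathbf V_j]\subset\mathbf V_j$.

Let $K'\subset H$ be the connected subgroup generated by $\fk\cap\fl'$. It acts transitively on the possible pairs $(\fa_L,\fn_L)$. So $H$ is the product of $K'$ and the stabilizer of our pair. The first factor acts trivially on $\mathbf W$. The second acts by automorphisms of $\fs$ preserving $\fa$ and $\fa_L$, so it preserves $\mathbf W$.

By (N4), $\fn_j=\fn_j^0+(\fn_j\cap\ker N)$ for each $\fn_j\subset\fu$. So the $\fl'$-module $N\fu$ lies in the sum of these $\fn_j^0$, and is annihilated by $\fn_L$. It is thus a trivial module, which gives $N[\fl',\fu]=0$. The equality $\fu=\mathbf W+\ker N$ follows.
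\end{proof}

\begin{lemma}\label{lemma-inner}
For each $\epsilon>0$, $\fu$ has an $H$-invariant inner product for which $\ad\fp_L$ and the $R_v$ are symmetric, the $I_v$ are skew, $\|N\|\leq\epsilon$, and the images of $N$ and $N^\dagger$ lie in $\mathbf W$.
\end{lemma}

\begin{proof}
On each joint eigenspace of the $R_v$, choose an inner product for which $\fp_L$ acts symmetrically, and take the orthogonal sum. The group $H$ normalizes the torus generated by the $e^{I_v}$. So together they generate a compact group $\hat H$, which normalizes $\ad\fp_L$ and $\{R_v\}$. Average the inner product over $\hat H$.

Let $\mathbf W'$ be the orthogonal complement of $\mathbf W\cap\ker N$ in $\ker N$. Let $\mathbf W_r$ be that of $N^{r+1}\mathbf W$ in $N^r\mathbf W$, for $r\geq0$. These spaces are invariant under $\hat H$, $\fl'$ and the $R_v$. By Lemma \ref{lemma-W}, $\fu$ is their direct sum. Declare them mutually orthogonal, and multiply the norm on $\mathbf W_r$ by $\delta^r$. Then $N$ preserves $\mathbf W$, it vanishes on $\mathbf W^\perp=\mathbf W'$, and $\|N\|=O(\delta)$ as $\delta\to0$.
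\end{proof}

Suppose $\fu\neq0$, and let $c>0$ be the least eigenvalue of $R_\zeta$. Fix the inner product of Lemma \ref{lemma-inner} with $\epsilon=c/4$. On $\fp_L$ use the Killing form of $\fl$. On $\fn_0$ use an inner product invariant under $H$ and $\exp\fa'$, which exists by (N1). On $\fa'$ use an $H$-invariant inner product for which $|\zeta|=1/\lambda$, and which is fixed on a fixed orthogonal complement of $\zeta$. The parameter $\lambda$ will be large. The orthogonal sum on $\fp_L\oplus\fa'\oplus\fn_0\oplus\fu$ defines a $G$-invariant Riemannian metric.

If $\fu=0$, take any $H$-invariant inner product on $\fa'$. The metric is then the product of a symmetric space of noncompact type and a Euclidean space.

\subsection{The curvature estimate}
The ideal $\fn_0$ is Abelian, and its orthogonal complement in $\fs$ is a subalgebra acting on it by skew operators. So $\exp\fn_0$ splits off as a Euclidean factor. The other factor is a homogeneous space for $\fl'+\fa'+\fu$, with isotropy algebra $\fk\cap\fl'$ and reductive complement
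$$\fm=\fp\oplus\fu,\qquad\fp=\fp_L\oplus\fa'.$$
By \cite[7.30]{Be}, the numerator of its sectional curvature is
\begin{align*}
Q(X,Y)={}&-\tfrac34|[X,Y]_\fm|^2-\tfrac12\ip{[X,[X,Y]]_\fm}{Y}-\tfrac12\ip{[Y,[Y,X]]_\fm}{X}\\
&+|U(X,Y)|^2-\ip{U(X,X)}{U(Y,Y)},
\end{align*}
where $2\ip{U(X,Y)}Z=\ip{[Z,X]_\fm}Y+\ip X{[Z,Y]_\fm}$ for $Z\in\fm$.

Let $X=P+x$ and $Y=P'+y$, with $P,P'\in\fp$ and $x,y\in\fu$. Then $Q=Q_0+Q_2+Q_3+Q_4$, where $Q_d$ is homogeneous of degree $d$ in $(x,y)$. Split $A=\ad P|_\fu$ into its symmetric and skew parts, $A=D+T$, and likewise $A'=\ad P'|_\fu=D'+T'$. We also write $D=D_P$. Extend $\alpha_j$, $j\in\mathcal J$, from $\fa'$ to $\fp$ by zero on $\fp_L$. Put
$$\kappa=[P,P']\in\fk,\qquad\Delta=Dy-D'x,\qquad w_j=\alpha_j(P)y_j-\alpha_j(P')x_j,$$
where $x_j,y_j$ are the $\mathbf V_j$-components. The $\mathbf V_j$-component of $\Delta$ is $D_\zeta w_j$, and $D_\zeta\geq3c/4$. Hence
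\begin{equation}\label{wj}
\sum_{j\in\mathcal J}|w_j|^2\leq\frac{16}{9c^2}|\Delta|^2.
\end{equation}
Below, $C$ denotes constants independent of $X$, $Y$ and $\lambda$.

{\bf Degree 0}. As for symmetric spaces, $Q_0=-|\kappa|^2$, where the norm comes from the negative of the Killing form.

{\bf Degree 2}. The $\fu$-component of $U(X,Y)$ has linear part $-\frac12(A^\dagger y+A'^\dagger x)$. So
\begin{align*}
Q_2={}&-\tfrac34|Ay-A'x|^2-\tfrac12\ip{Ay-A'x}{A^\dagger y-A'^\dagger x}+\ip{[A,A']x}y\\
&+\tfrac14|A^\dagger y+A'^\dagger x|^2-\ip{A^\dagger x}{A'^\dagger y}\\
={}&-|\Delta|^2-\ip{[D,T]y}y-\ip{[D',T']x}x+\ip{([D,T']+[D',T])y}x\\
&+\ip{([A,A']+[D,D']-[T,T'])x}y.
\end{align*}
The operators $\ad\fp_L$, $R_v$ and $I_v$ are symmetric or skew, so they commute with $N^\dagger$ as well as with $N$. It follows that $[T,T']=0$ and $[A,A']=[D,D']=\ad\kappa$. Moreover $[D,T']$ vanishes on $[\fl',\fu]$, and it equals $\frac12\alpha_j(P)\alpha_j(P')[N^\dagger,N]$ on $\mathbf V_j$. The other mixed commutators have the same form. Therefore
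$$Q_2=-|\Delta|^2-\tfrac12\sum_{j\in\mathcal J}\ip{[N^\dagger,N]w_j}{w_j}+2\ip{[\kappa,x]}y.$$
Since $\ad\kappa$ is skew and $\|N\|\leq c/4$, (\ref{wj}) gives $Q_2\leq-\frac12|\Delta|^2+C|\kappa||x\wedge y|$.

{\bf Degree 3}. We have $Q_3=k(A;x,y)+k(A';y,x)$, where
\begin{align*}
k(A;x,y)={}&-\tfrac32\ip{Ay}{[x,y]}-\tfrac12\ip{A^\dagger y}{[x,y]}+\tfrac12\ip{[x,(A^\dagger-A)y]}y\\
&+\ip{[y,Dy]}x+\ip{[A^\dagger x,y]}y\\
={}&-3\ip{Dy}{[x,y]}+2\ip{[Dx,y]}y+\ip{[x,Dy]}y+\ip{[y,Dy]}x.
\end{align*}
The second equality uses that $A$ is a derivation. Define
\begin{align*}
\tau(w;x,y)&=-\ip w{[x,y]}+\ip{[w,x]}y-\ip{[w,y]}x,\\
\delta_P(x,y)&=D_P[x,y]-[D_Px,y]-[x,D_Py].
\end{align*}
Both are skew in $(x,y)$, and $k(A;x,y)=\tau(Dy;x,y)-2\ip{\delta_P(x,y)}y$.

Now $D_P$ is the sum of a derivation and $\sum_{j\in\mathcal J}\alpha_j(P)E_j$. Here $E_j$ equals $\frac12(N+N^\dagger)$ on $\mathbf V_j$ and vanishes on $\mathbf V_j^\perp$. Its image lies in $\fn_j^0$ by Lemma \ref{lemma-inner}. So $\delta_P=\sum\alpha_j(P)\delta_j$, where
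$$\delta_j(x,y)=E_j[x,y]-[E_jx,y]-[x,E_jy]$$
lies in $\mathbf V_j$ by Lemma \ref{lemma-W}. Using (\ref{wj}), we get
$$Q_3=\tau(\Delta;x,y)-2\sum_{j\in\mathcal J}\ip{\delta_j(x,y)}{w_j}\leq C|\Delta||x\wedge y|.$$

{\bf Degree 4}. Let $Q_\fu$ be the curvature numerator of the nilpotent group $\exp\fu$, and let $Z$ run through an orthonormal basis of $\fp$ containing $\lambda\zeta$. Then
$$Q_4=Q_\fu(x,y)-\sum_Z\big(\ip{D_Zx}x\ip{D_Zy}y-\ip{D_Zx}y^2\big)\leq\Big(C-\frac{9c^2\lambda^2}{16}\Big)|x\wedge y|^2.$$

\begin{proof}[Proof of Proposition \ref{prop-existence}]
If $\fu\neq0$, adding the four estimates gives, for sufficiently large $\lambda$,
$$Q(X,Y)\leq-\tfrac14\big(|\kappa|^2+|\Delta|^2+|x\wedge y|^2\big)\leq0.$$
If $\fu=0$, then $Q=-|\kappa|^2\leq0$.

Now suppose $\dim\fa=1$ and $\fn_0=0$. If $\fa_L\neq0$, then $\fa'=0$ and $\fu=0$, so $G/H$ is a symmetric space of noncompact type and rank one. Otherwise, leaving aside the trivial case of a line, we have $\fp=\mathbb R\zeta$. For $X=s\zeta+x$ and $Y=t\zeta+y$, we get $\Delta=D_\zeta(sy-tx)$. So $\Delta$ and $x\wedge y$ vanish together only if $X\wedge Y=0$. In both cases the curvature is negative.
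\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
Let $(\tilde M,\tilde F)$ be the universal cover and $G=I(\tilde M,\tilde F)$. By Section \ref{sec-3}, $(\tilde M,\tilde F)$ is isometric to the group $S$ with a left invariant metric. By Section 4, $\fs$ is an NC algebra, with $\dim\fa=1$ and $\fn_0=0$ if $F$ is negatively curved. Proposition \ref{prop-existence} gives a $G$-invariant Riemannian metric on $\tilde M$ whose curvature has the required sign. The group $G$ contains the deck transformations and the lifts of all isometries of $(M,F)$. So this metric descends to an $I(M,F)$-invariant metric on $M$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} D.V. Alekseevskii, Homogeneous Riemannian spaces of negative curvature, Math. USSR-Sb. 25 (1975), 87--109.
\bibitem{AD} J.C. \'Alvarez Paiva and C.E. Dur\'an, Isometric submersions of Finsler manifolds, Proc. Amer. Math. Soc. 129 (2001), 2409--2417.
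\bibitem{AW1} R. Azencott and E.N. Wilson, Homogeneous manifolds with negative curvature I, Trans. Amer. Math. Soc. 215 (1976), 323--362.
\bibitem{AW2} R. Azencott and E.N. Wilson, Homogeneous manifolds with negative curvature II, Mem. Amer. Math. Soc. 8 (1976), no. 178.
\bibitem{BCS} D. Bao, S.S. Chern and Z. Shen, An Introduction to Riemann-Finsler Geometry, Springer, 2000.
\bibitem{Be} A.L. Besse, Einstein Manifolds, Springer, 1987.
\bibitem{CCMT} P.-E. Caprace, Y. de Cornulier, N. Monod and R. Tessera, Amenable hyperbolic groups, J. Eur. Math. Soc. 17 (2015), 2903--2947.
\bibitem{De} S. Deng, Clifford-Wolf translations of Finsler spaces of negative flag curvature, arXiv:1204.5048.
\bibitem{DH1} S. Deng and Z. Hou, The group of isometries of a Finsler space, Pacific J. Math. 207 (2002), 149--155.
\bibitem{DH2} S. Deng and Z. Hou, Homogeneous Finsler spaces of negative curvature, J. Geom. Phys. 57 (2007), 657--664.
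\bibitem{He} E. Heintze, On homogeneous manifolds of negative curvature, Math. Ann. 211 (1974), 23--34.
\bibitem{Hel} S. Helgason, Differential Geometry, Lie Groups, and Symmetric Spaces, Academic Press, 1978.
\bibitem{HN} J. Hilgert and K.-H. Neeb, Structure and Geometry of Lie Groups, Springer, 2012.
\bibitem{IL} S. Ivanov and A. Lytchak, Rigidity of Busemann convex Finsler metrics, arXiv:1711.02951.
\bibitem{La} D. Latifi, Homogeneous geodesics in homogeneous Finsler spaces, J. Geom. Phys. 57 (2007), 1421--1433.
\bibitem{Mo} G.D. Mostow, Fully reducible subgroups of algebraic groups, Amer. J. Math. 78 (1956), 200--221.
\bibitem{NT} B. Najafi and A. Tayebi, On non-positively curved homogeneous Finsler metrics, arXiv:2104.02065.
\bibitem{Sh} Z. Shen, Lectures on Finsler Geometry, World Scientific, 2001.
\bibitem{Wo} J.A. Wolf, Homogeneity and bounded isometries in manifolds of negative curvature, Illinois J. Math. 8 (1964), 14--18.
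\bibitem{Xu} M. Xu, Heintze-Kobayashi-Wolf theory for negatively curved homogeneous Finsler manifolds, arXiv:2306.08524.
\bibitem{XD} M. Xu and S. Deng, Rigidity of negatively curved geodesic orbit Finsler spaces, arXiv:1604.07702.
\end{thebibliography}

\end{document}
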